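\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\bV}{\mathbf V}

\begin{document}

\title{A multifractal Weyl law for the time delay of the Dirac equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the large eigenvalues of the Eisenbud--Wigner time delay operator of the semiclassical Dirac equation, at a fixed energy at which the classical scattering is chaotic. The number of eigenvalues above $\tau\log(1/h)$ is $h^{-D(\tau)+o(1)}$, where $D$ is a Legendre transform of the topological pressure of the trapped set. The exponent $D$ follows the classical escape law up to a critical value of $\tau$ and lies strictly below it afterwards. The largest eigenvalue is asymptotic to $\log(1/h)/\lambda_{\min}$, where $\lambda_{\min}$ is the least value of the top Lyapunov exponent on the trapped set. We do not average in the energy and we impose no pressure condition. The same results hold for the Schr\"odinger equation.
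\end{abstract}

\section{Introduction.}

This paper is about the spectrum of the time delay operator of the pair
\[
H_0=-ih\,\alpha\cdot\nabla+m\alpha_{d+1},\qquad H=H_0+\bV,\qquad \bV=V-\alpha\cdot A,
\]
in $L^2(\R^d;\mathbb C^{2n})$, $d\ge2$, as $h\to0$. Here $m\ge0$, the potentials $V$ and $A$ are real, smooth and compactly supported, and
\[
\alpha_j=\begin{pmatrix}0&s_j^*\\ s_j&0\end{pmatrix}\ \ (j\le d),\qquad
\alpha_{d+1}=\begin{pmatrix}I_n&0\\0&-I_n\end{pmatrix},\qquad s_j^*s_k+s_k^*s_j=2\delta_{jk}.
\]
For $d=3$ the $s_j$ are the Pauli matrices. For $d=2$ one takes $s_1=1$, $s_2=i$.

We label free waves of energy $E>m$ by the amplitudes of their upper components. The scattering matrix $S(E)$ is then a unitary operator on $L^2(\mathbb S^{d-1};\mathbb C^n)$, and the \emph{Eisenbud--Wigner time delay operator}
\[
T=-ih\,S(E)^*\frac{d}{dE}S(E)
\]
is compact and self-adjoint. For $d=3$, Naumkin and Weder \cite{NW} proved that its expectation values give the time delay defined by sojourn times, and they expressed its trace through the spectral shift function. The eigenvalues of $T$ are the \emph{proper delay times} of Smith \cite{Smith}. We ask how long a wave can be delayed, and how many independent waves reach a given delay. That is, we study
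\[
N_h(t):=\#\{\text{eigenvalues of $T$ larger than }t\}.
\]

At non-trapping energies the classical limit of the time delay is known for the Schr\"odinger equation \cite{Wang}. At trapping energies there are results on the eigenphases of $S(E)$ \cite{Ingremeau} and on the scattering phase \cite{DG}. For hyperbolic trapping with a pressure condition, the resolvent estimate of \cite{NZ} implies $\|T\|=O(\log(1/h))$, and the logarithm in that estimate is necessary \cite{BBR}. For $d=2$, Vacossin \cite{Vacossin} obtained a resonance gap without the pressure condition. The number of long-lived states is expected to obey a fractal Weyl law. For resonances, the general results in this direction are upper bounds \cite{Sj,SZ}; see \cite{ZwSurvey}. In physics, the proper delay times are described by random matrices \cite{BFB}, and heuristic arguments predict a crossover from classical to quantum behavior at the Ehrenfest time \cite{ST,WKR}. We know of no earlier theorem that counts the proper delay times of a chaotic scatterer.

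Our assumptions concern the Hamiltonian flow $\Phi^t=\exp(tH_p)$ of
\[
p(x,\xi)=\sqrt{|\xi-A(x)|^2+m^2}+V(x)-E
\]
on $\Sigma=\{p=0\}$. The \emph{trapped set} $K\subset\Sigma$ is the union of the bounded orbits.

\begin{condition}\label{C1}
$E>m$ and $V<E+m$. The set $K$ is not empty, it contains no fixed point, and:
\begin{itemize}
\item[(i)] $K$ is topologically transitive and hyperbolic, with splitting $T_K\Sigma=\R H_p\oplus\cE^u\oplus\cE^s$;
\item[(ii)] $K$ meets local transversals to the flow in totally disconnected sets;
\item[(iii)] there is a continuous invariant splitting $\cE^u=\cE^1\oplus\cE^2$ with $\dim\cE^1=1$ and
$\|d\Phi^t|_{\cE^2}\|\le Ce^{-ct}\|d\Phi^t|_{\cE^1}\|$ for $t\ge0$, where $c>0$.
\end{itemize}
\end{condition}

Part (iii) is automatic for $d=2$. Examples for $d=2,3$ are given in Remark \ref{R2}.

For an invariant probability measure $\mu$ on $K$, let $\ent(\mu)$ be its entropy, $\lambda(\mu)$ the mean expansion rate of $\cE^1$, and $\Lambda(\mu)$ the mean expansion rate of the volume of $\cE^u$. Put
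\begin{equation}\label{defD}
\cP(s):=\sup_\mu\big(\ent(\mu)-\Lambda(\mu)-s\lambda(\mu)\big),\qquad
D(\tau):=d-1+\inf_{s\ge0}\big(s+\tau\cP(s)\big),
\end{equation}
and $\lambda_{\min}:=\min_\mu\lambda(\mu)>0$. Throughout, $L:=\log(1/h)$. Our results are the following.

\begin{theorem}\label{T1}
Suppose that Condition \ref{C1} holds. Then, for every $0<\tau<1/\lambda_{\min}$,
\[
\lim_{h\to0}\frac{\log N_h(\tau L)}{L}=D(\tau)>0.
\]
\end{theorem}

\begin{theorem}\label{T2}
Suppose that Condition \ref{C1} holds. Then $T$ is bounded below uniformly for small $h$, and
\[
\max\operatorname{spec}T=\big(1+o(1)\big)\frac{\log(1/h)}{\lambda_{\min}},\qquad h\to0.
\]
\end{theorem}

\begin{remark}
The number $\gamma=-\cP(0)$ is the classical escape rate, and $\lambda_*=-\cP'(0)$ is the top Lyapunov exponent of a typical long orbit. Classical mechanics predicts $N_h(t)\approx h^{1-d}e^{-\gamma t}$. Since $\cP$ is convex,
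\[
D(\tau)=d-1-\gamma\tau\ \text{ for }\tau\le1/\lambda_*,\qquad D(\tau)<d-1-\gamma\tau\ \text{ for }\tau>1/\lambda_*.
\]
So the classical law holds up to the time $L/\lambda_*$ and fails beyond it. One has $\lambda_{\min}<\lambda_*$ unless all closed orbits have the same top exponent.

For $d=2$ the exponent at the transition is $1-\gamma/\lambda_*$, the value proposed in \cite{ST} for long-lived states. If moreover $\lambda_{\min}=\lambda_*$, it equals $(\dim K-1)/2$, and the longest delay times obey the fractal Weyl law, both from above and from below.
\end{remark}

\begin{remark}\label{R2}
The proofs use only the structure described in Lemma \ref{L21}. The Schr\"odinger operator has the same structure, with $P=-h^2\Delta+V-E$, $W=(2V+x\cdot\nabla V)/2E$ and $\mathfrak a=x\cdot\xi/2E$. Both theorems therefore hold for it.

For $d=2$, (i) and (ii) hold for $|\xi|^2+U_2(x)$ at a suitable energy $k_0^2$, where $U_2\ge0$ is a three-bump potential \cite{Sj,NZ}. For $d=3$ take the energy $k_0^2+\delta$ and
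\[
U=\big(U_2(x')+\delta\psi_1(|x'|)\big)\psi_2(\delta x_3).
\]
Here $\psi_1$ is a non-increasing cutoff equal to $1$ on $\supp U_2$, and $\psi_2$ is an even bump with $\psi_2(0)=1$, $\psi_2''(0)<0$ and no other critical point inside its support. As $x_3\xi_3$ increases along the flow, the trapped set is the planar one. The new direction is hyperbolic with rate $O(\delta)$, so (iii) holds for small $\delta$. Finally, given $U$ and an energy $k^2$, take $m$ large, $E^2=k^2+m^2$, $A=0$ and $V=E-\sqrt{E^2-U}$. This Dirac operator has the same classical orbits, up to a change of time.
\end{remark}

The idea of the proof is that an orbit contributes to $N_h$ when it stretches phase space by less than $1/h$. We attach to each orbit a clock that records the logarithm of the stretching, and we cut the orbit when the stretching is almost $h^{-1/2}$. Seen from this cut, the past and the future sojourn times are admissible symbols. A commutator identity then shows that $T$ is the flux through the cut, weighted by the classical sojourn time (Theorem \ref{T3}). The error lives at points that are stretched by almost $h^{-1/2}$ in both directions of time. By the fractal uncertainty principle, a wave stays at such points only for a small fraction of $L$. It remains to count Planck cells on the cut, and this is a large deviation problem.

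Several ingredients come from earlier work. Escape functions at the scale $h^{1/2}$ go back to \cite{Sj,SZ}, and orbit-dependent Ehrenfest times appear in \cite{Riviere,DJN,Vacossin}. The fractal uncertainty principle was introduced in \cite{DZ} and proved in \cite{BD}. Applying it only in the fastest direction is an idea of \cite{DJ}; see also \cite{ADM,Cunningham}.

Section 2 reduces $H$ to an operator with scalar principal symbol and collects the tools. In Section 3 we compare $T$ with the classical sojourn time. In Section 4 we count, and prove Theorems \ref{T1} and \ref{T2}.

\section{Basic notions.}

Let $B_r=\{|x|\le r\}$, $\Sigma_r=\Sigma\cap\{|x|\le r\}$ and $k^2=E^2-m^2$. Fix $R\ge4$ with $\supp\bV\subset B_{R/2}$. Orbits on $\Sigma$ have speed at most $1$. Outside $B_{R/2}$ they are straight, with velocity $\xi/E$. Hence $K\subset\Sigma_{R/2}$, and for $r\ge R$ an orbit meets $\Sigma_r$ during a single interval of time. We write $\vol$ for the Liouville measure on $\Sigma$.

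Put $a_\pm=E\pm m-V$ and $Q=\sum_js_j(-ih\partial_j-A_j)$. Note that $a_+>0$. Choose a smooth $g>0$ with $g^2=a_+/(a_++a_-)$ near $\{a_-\ge0\}$, and define
\[
P=g\big(Q^*a_+^{-1}Q-a_-\big)g,\qquad \mathcal Iu=\big(gu,\ a_+^{-1}Qgu\big).
\]
Then $(H-E)\mathcal Iu=(g^{-1}Pu,0)$. The operator $P$ is elliptic and self-adjoint, and outside $B_{R/2}$ it equals $P_0=(-h^2\Delta-k^2)/2E$. Its principal symbol is the scalar $g^2a_+^{-1}(|\xi-A|^2-a_+a_-)$. This is $p$ times a positive function equal to $1$ on $\Sigma$, so it generates the same flow on $\Sigma$. From now on $p$ denotes this symbol and $\Phi^t$ its flow on $\R^{2d}$. We set
\[
U(t)=e^{-itP/h},\qquad G_\pm=\frac hi(P\mp i0)^{-1},\qquad\text{so that }G_-=-G_+^*.
\]

\begin{lemma}\label{L21}
There is an operator $\Pi$ from $L^2(\mathbb S^{d-1};\mathbb C^n)$ to the solutions of $Pu=0$ such that
\begin{equation}\label{rep}
\Pi\Pi^*=G_+-G_-,\qquad T=\Pi^*W\Pi.
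\end{equation}
If $\Pi_0$ is the corresponding free operator, then $\Pi f-\Pi_0f$ is outgoing. Here $W$ is a semiclassical differential operator with coefficients supported in $B_{R/2}$. Its principal symbol on $\Sigma$ is the scalar $w=1-H_p\mathfrak a$, where $\mathfrak a=Ek^{-2}x\cdot\xi$.
\end{lemma}

\begin{proof}
Let $\Gamma_0(E)$ be the trace operator of the spectral representation of $H_0$, and let
\[
\Pi_D=(2\pi h)^{1/2}\big(1-(H-E-i0)^{-1}\bV\big)\Gamma_0(E)^*.
\]
By stationary scattering theory \cite{Yafaev,NW}, $\Pi_D\Pi_D^*$ is $2\pi h$ times the spectral density of $H$ at $E$. Moreover, differentiating the stationary formula for $S$ with respect to the potential, at fixed energy, gives $-ihS^*\dot S=-\Pi_D^*\dot\bV\Pi_D$. Write $\Pi_D=\mathcal I\Pi$. The upper left block of $(H-E\mp i0)^{-1}$ is $g(P\mp i0)^{-1}g$, and the first identity in \eqref{rep} follows.

For $E'$ near $E$ let $k'^2=E'^2-m^2$, and let $M$ be the block diagonal matrix with entries $\big(\frac{E-m}{E'-m}\big)^{1/2}$ and $\big(\frac{E+m}{E'+m}\big)^{1/2}$. In the variable $y=k'x/k$,
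\[
M(H-E')M=H_0-E+M\bV(ky/k')M.
\]
Thus $S(E')$ is the scattering matrix at energy $E$ of the last potential. Differentiating at $E'=E$ we get $T=\Pi_D^*\mathbf W\Pi_D$, where
\[
\mathbf W=Ek^{-2}x\cdot\nabla\bV+M_0\bV+\bV M_0,\qquad M_0=(E+m\alpha_{d+1})/2k^2.
\]
Let $\mathbf h$ be the symbol of $H-E$. A direct computation gives $\mathbf W=1-\{\mathbf h,\mathfrak a\}+M_0\mathbf h+\mathbf hM_0$, with the Poisson bracket. On $\Sigma$ the symbol of $\mathcal I$ is an isometry onto $\ker\mathbf h$, and the compression of $d\mathbf h$ to $\ker\mathbf h$ is $dp$. So $W=\mathcal I^*\mathbf W\mathcal I$ has the stated symbol.
\end{proof}

Fix a small $\varepsilon>0$ and put $\rho=\frac12-\varepsilon$. Constants may depend on $\varepsilon$, except those that multiply $\varepsilon$. Let $\mathcal S$ be the class of real $h$-dependent functions $b$ on $\Sigma$, supported in $\Sigma_{5R}$, with $|\partial^jb|\le C_jL^Ch^{-\rho j}$ for all $j$. Take a smooth retraction $\pi$ onto $\Sigma$ and a cutoff $0\le\varpi\in C_0^\infty(\R)$ equal to $1$ near $0$. We denote by $\Op(b)$ the Weyl quantization of $(b\circ\pi)\,\varpi(h^{-\rho}p)$, cut off on both sides to the interior of $B_{6R}$.

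Let $u$ be a solution of
\begin{equation}\label{eq}
\frac ihPu=F,\qquad \supp F\subset B_{5R}.
\end{equation}
We write $\av b=\av b_u=(\Op(b)u,u)$ and
\[
\cN=\|u\|_{L^2(B_{6R})}+\|F\|+\|f\|,
\]
where the last term is present only when $u=\Pi f$. The notation $X\preceq Y$ means $X\le Y+Ch^\varepsilon L^C\cN^2$, and $X\simeq Y$ means $X\preceq Y\preceq X$.

The calculus of the class $S_\rho$ \cite[Chapter 4]{Zw} gains $h^{1-2\rho}=h^{2\varepsilon}$ at each order. A symbol in $S_\rho$ that vanishes on $\Sigma$ is $p$ times a symbol in $h^{-\rho}S_\rho$, so its quantization maps $u$ to $O(h^{2\varepsilon})\cN$. Therefore only the restriction of a symbol to $\Sigma$ matters. The sharp G\aa rding inequality and the product and commutator formulas give, for $b\in\mathcal S$,
\begin{equation}\label{calc}
\av b\succeq0\ \text{ if }b\ge0,\qquad \|\Op(b)u\|^2\simeq\av{b^2},\qquad \av{H_pb}\simeq-2\re(\Op(b)u,F).
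\end{equation}
The matrix lower order terms of $P$ contribute only to the errors, because $b$ is scalar.

We use two fixed cutoffs. The first is $\chi(x)$, with $0\le\chi\le1$, $\chi=1$ on $B_{3R/2}$ and support inside $B_{2R}$. The second is the function $\beta$ on $\Sigma$ that equals $1$ on $\Sigma_{2R}$ and $\chi_0(|x|)\chi_1(|x\wedge\xi|/k)$ outside $\Sigma_R$. Here $\chi_0$ decreases from $1$ to $0$ on $[3R,4R]$, and $\chi_1$ does so on $[2R,5R/2]$. Then
\[
H_p\beta=\beta_--\beta_+,
\]
where $\beta_\pm\ge0$ is smooth and supported in $\{3R\le|x|\le4R,\ \pm x\cdot\xi>0\}$. We call $q_-=\av{\beta_-}$ and $q_+=\av{\beta_+}$ the incoming and the outgoing flux. We say that $F$ is \emph{$\pm$admissible} if $\|F\|=O(1)$ and $F=O(h^\infty)$ microlocally near $\{|x|\ge3R,\ \pm x\cdot\xi\le0\}$.

\begin{lemma}\label{L22}
If $u=\Pi f$ or $u=G_\pm F$, then $\cN^2\preceq C(\av\chi+\|f\|^2+\|F\|^2)$. If $u=\Pi f$, then $q_-\preceq\|f\|^2$. If $u=G_\pm F$ with $F$ $\pm$admissible, then $q_\mp\preceq O(h^\infty)$.
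\end{lemma}

\begin{proof}
Let $\chi_2=1$ on $B_R$, with support in $B_{5R/4}$, and let $G_\pm^0$ be the free versions of $G_\pm$. Then
\[
(1-\chi_2)u=\Pi_0f+G^0_\pm\Big((1-\chi_2)F-\frac ih[P_0,\chi_2]u\Big),
\]
with the upper sign when $u=\Pi f$. We use three standard properties of the free operators. First, $\Pi_0$ and $G_\pm^0$ are locally bounded, uniformly in $h$. Together with elliptic regularity this gives the first claim. Second, $G^0_+$ propagates wave front sets only forward and $G_-^0$ only backward. This gives the third claim, and reduces the second to $u=\Pi_0f$. Third, for an $h$-independent extension of $\beta_-$, the operator $\Pi_0^*\beta_-^w\Pi_0$ is pseudodifferential on the sphere. Its principal symbol is the time integral of $\beta_-$ along straight orbits, which is at most $1$.
\end{proof}

For $z\in\R^{2d}$ let $e_z$ be the normalized Gaussian coherent state centered at $z$. The transform $(\mathsf Bv)(z)=(2\pi h)^{-d/2}(v,e_z)$, taken componentwise, is an isometry.

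A set $X\subset\R$ is \emph{$\nu$-porous on the scale $\varrho$} if every interval of length $\varrho$ contains an interval of length $\nu\varrho$ that misses $X$. We use the fractal uncertainty principle of \cite{BD} in the form given in \cite[Section 2.4]{DJN}. For each $\nu>0$ there are $C,b_0>0$ such that, for $0<\hbar\le1$,
\begin{equation}\label{FUP}
\|1_X(x)\,1_Y(-i\hbar\partial_x)\|_{L^2(\R)\to L^2(\R)}\le C\hbar^{b_0}
\end{equation}
whenever $X,Y\subset\R$ are $\nu$-porous on all scales in $[\hbar,1]$.

\section{Estimates for the sojourn time.}

We begin with the classical flow. Let $\phi_1$ and $\phi_u$ be the infinitesimal expansion rates of $\cE^1$ and of the volume of $\cE^u$. They are H\"older continuous on $K$, and $\lambda(\mu)=\int\phi_1d\mu$, $\Lambda(\mu)=\int\phi_ud\mu$. Replacing $\phi_1$ by a time average, we may assume $\phi_1>0$. A \emph{segment} is a piece of an orbit contained in $\Sigma_{6R}$. Put $J(z,t)=\|d\Phi^t(z)\|$, the norm being taken on $\R^{2d}$.

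\begin{lemma}\label{L31}
There are $c,C,\lambda_0,\Lambda_0>0$ such that the following holds for every segment from $z$ to $\Phi^tz$ and every $s$ between $0$ and $t$.
\begin{itemize}
\item[(a)] $ce^{\lambda_0|t|}\le J(z,t)\le e^{\Lambda_0|t|}$ and $J(z,s)J(\Phi^sz,t-s)\le CJ(z,t)$. The second singular value of $d\Phi^t(z)$ is at most $CJ(z,t)^{1-c}$.
\item[(b)] If $z'\in\R^{2d}$ and $|z'-z|\le c/J(z,t)$, then $|\partial^j\Phi^s(z')|\le C_jJ(z,s)^j$ for $j\ge1$.
\item[(c)] There is $\phi=\chi\tilde\phi$, with $\tilde\phi$ smooth and $c\le\tilde\phi\le C$ uniformly in $\varepsilon$, such that $\phi_1\le\phi\le(1+\varepsilon)\phi_1$ on $K$ and, for $t\ge0$,
\[
\log J(z,t)-C_\varepsilon\le\int_0^t\phi(\Phi^sz)\,ds\le(1+\varepsilon)\log J(z,t)+C_\varepsilon.
\]
\end{itemize}
\end{lemma}

\begin{proof}
A symplectic matrix and its inverse have the same singular values, so we may take $t\ge0$. Over $K$, the bundles $\cE^2$, $\R H_p$, $\cE^s$ and $\R^{2d}/T\Sigma$ grow exponentially more slowly than $\cE^1$. So $\cE^1$ is the top of a dominated splitting of $\R^{2d}$, and the associated cone fields remain invariant near $K$. By compactness, a segment lies in any given neighborhood of $K$, except for a bounded time at each end. This proves (a). It also shows that $\log J(z,t)=\int_0^t\phi_1+o(t)$ uniformly, for any continuous extension of $\phi_1$. We get (c) by choosing $\tilde\phi$ between $(1+\varepsilon/3)\phi_1$ and $(1+2\varepsilon/3)\phi_1$ on $K$.

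For (b) write $J_s=J(z,s)$. By (a), $\int_0^sJ_r^j\,dr\le C_jJ_s^j$ for $j\ge1$. Duhamel's formula shows that $y(s)=|\Phi^sz'-\Phi^sz|/J_s$ satisfies $y(s)\le y(0)+C\int_0^sJ_r\,y(r)^2dr$. Hence $y\le2y(0)$, and the distance between the two orbits has a bounded time integral. By Gronwall's inequality, $\|d\Phi^{s-r}(\Phi^rz')\|\le CJ_s/J_r$. For $j\ge2$, Duhamel's formula and induction give $|\partial^j\Phi^s(z')|\le C\int_0^s(J_s/J_r)J_r^j\,dr\le C_jJ_s^j$.
\end{proof}

Let $\theta$ be a translate of a fixed non-increasing function, equal to $1$ on $(-\infty,\rho L-1]$ and to $0$ on $[\rho L,\infty]$. We define the future and past \emph{clocks} and the \emph{truncated sojourn times} by
\[
\Theta_\pm(z)=\int_0^\infty\phi(\Phi^{\pm t}z)\,dt\in[0,\infty],\qquad
\sigma_\pm(z)=\int_0^\infty\chi(\Phi^{\pm t}z)\,\theta\Big(\int_0^t\phi(\Phi^{\pm s}z)\,ds-1\Big)dt,
\]
and we put $\sigma=\sigma_++\sigma_-$. Then $H_p\Theta_\pm=\mp\phi$, $0\le\sigma\le CL$ and $|H_p\sigma_\pm|\le C$. We differentiate under the integrals and use Lemma \ref{L31}, together with $\int_0^sJ_r^j\,dr\le C_jJ_s^j$. This gives, on $\Sigma_{6R}$ and for $j\ge1$,
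\begin{equation}\label{symb}
|\partial^j\sigma_\pm|\le C_jh^{-\rho j},\qquad |\partial^j\Theta_\pm|\le C_jh^{-\rho j}\ \text{ where }\Theta_\pm\le\rho L+C.
\end{equation}
Also, $\Theta_\pm$ tends to infinity at the points where it is infinite. So the functions
\[
\zeta=\beta\,\theta(\Theta_-),\qquad \eta=\theta(\Theta_-)\beta_+-\theta'(\Theta_-)\phi\ge0
\]
belong to $\mathcal S$, and
\begin{equation}\label{cut}
H_p\zeta=\beta_--\eta,\qquad H_p(\beta-\zeta)=\eta-\beta_+.
\end{equation}
The support of $\eta$ is the cut mentioned in the introduction. An orbit crosses it when its past clock reaches $\rho L$, or on its way out if it leaves earlier.

\begin{theorem}\label{T3}
There is $C_0$, independent of $\varepsilon$, such that the following holds for small $\varepsilon$ and $h\le h(\varepsilon)$. If $u=\Pi f$, then $\cN^2\le CL\|f\|^2$, $\av\eta\preceq\|f\|^2$, and
\begin{equation}\label{main}
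\av{\eta\sigma}-C\|f\|^2\le(Tf,f)\le\av{\eta\sigma}+C_0\varepsilon L\|f\|^2.
\end{equation}
If $u=G_\pm F$ with $F$ $\pm$admissible, then $\cN=O(L)$.
\end{theorem}

\begin{proof}
Let $u$ solve \eqref{eq}. By \eqref{calc} and \eqref{cut},
\begin{equation}\label{flux}
|q_+-q_-|+|\av\eta-q_-|\preceq C\cN\|F\|.
\end{equation}
We have $H_p\sigma_-=\chi$ on $\supp\zeta$, and $\sigma_\pm=0$ on $\supp\beta_\pm$. Hence \eqref{cut} gives
\begin{equation}\label{ident}
\chi=H_p\big(\zeta\sigma_--(\beta-\zeta)\sigma_+\big)+\eta\sigma+r_0,\qquad r_0=(\beta-\zeta)(H_p\sigma_++\chi).
\end{equation}
From the definition of $\sigma_+$,
\[
(H_p\sigma_++\chi)(z)=\phi(z)\int_0^\infty\chi(\Phi^tz)\,\Big|\theta'\Big(\int_0^t\phi(\Phi^sz)\,ds-1\Big)\Big|\,dt.
\]
Thus $0\le r_0\le\sup\tilde\phi/\inf\tilde\phi$, and $r_0$ vanishes unless both clocks are at least $\rho L-1$. By \eqref{calc} and \eqref{ident},
\begin{equation}\label{split}
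\big|\av\chi-\av{\eta\sigma}-\av{r_0}\big|\preceq CL\,\cN\|F\|.
\end{equation}

To estimate $\av{r_0}$, let $\Psi$ increase from $0$ to $1$ on $[(\frac12-2\varepsilon)L,\rho L-1]$, with $\Psi'\le2/(\varepsilon L)$ and bounded higher derivatives. Then $\psi=\Psi(\Theta_-)\Psi(\Theta_+)$ belongs to $\mathcal S$, equals $1$ on $\supp r_0$, and is supported in
\[
\Omega:=\{z\in\Sigma:\ \min(\Theta_-(z),\Theta_+(z))\ge(\tfrac12-2\varepsilon)L\}\subset\Sigma_{2R}.
\]
Moreover,
\[
(H_p\psi)^2\le\frac{2\sup\phi}{\varepsilon L}\sum_\pm\phi\Psi'(\Theta_\pm),\qquad
\phi\Psi'(\Theta_\pm)=\mp H_p\big(\beta\Psi(\Theta_\pm)\big)+\Psi(\Theta_\pm)\beta_\mp.
\]
The second identity and \eqref{flux} give $\av{\phi\Psi'(\Theta_\pm)}\preceq q_-+C\cN\|F\|$. Put $v=\Op(\psi)u$. Then $\frac ihPv=\Op(H_p\psi)u+\Op(\psi)F+O(h^\varepsilon)\cN$, so
\[
h^{-2}\|Pv\|^2\preceq\frac{12\sup\phi}{\varepsilon L}\big(q_-+C\cN\|F\|\big)+C\|F\|^2.
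\]
By Lemma \ref{L34} below, $\|v\|^2\preceq(14\varepsilon L/\lambda_0)^2h^{-2}\|Pv\|^2$. Since $r_0\le(\sup r_0)\psi^2$, we conclude that
\begin{equation}\label{core}
0\preceq\av{r_0}\preceq C_1\varepsilon Lq_-+CL\,\cN\|F\|+CL^2\|F\|^2,
\end{equation}
with $C_1$ independent of $\varepsilon$.

We now combine Lemma \ref{L22} with \eqref{flux}, \eqref{split}, \eqref{core} and $\eta\sigma\le CL\eta$. After absorbing terms into the left side we obtain, for either sign,
\[
\cN^2\le C\big(Lq_\pm+\|f\|^2+L^2\|F\|^2\big).
\]
The bounds on $\cN$ and $\av\eta$ follow from Lemma \ref{L22} and \eqref{flux}.

Finally let $u=\Pi f$, so that $(Tf,f)\simeq\av w$. Outside $\Sigma_R$ we have $w=0$, and $\mathfrak a$ is the time since the straight line was closest to the origin. Put $\tilde{\mathfrak a}=\mathfrak a$ on $\Sigma_{3R/2}$ and $\tilde{\mathfrak a}=\int_0^{\mathfrak a}\chi(x-s\xi/E)\,ds$ outside $\Sigma_R$. The two definitions agree on the overlap, and $H_p\tilde{\mathfrak a}=\chi-w$. Hence
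\[
\chi-w=H_p(\beta\tilde{\mathfrak a})-\tilde{\mathfrak a}(\beta_--\beta_+),
\]
and $|\av\chi-\av w|\preceq C\|f\|^2$. With \eqref{split} and \eqref{core} this proves \eqref{main}.
\end{proof}

It remains to prove the lemma used above. We first show that $\Omega$ is porous in the fastest direction. Put $r=h^{1/2-3\varepsilon}$. By Lemma \ref{L31}(c), every point of $\Omega$ starts a forward and a backward segment in $\Sigma_{2R}$ along which $J$ reaches $1/r$. If a segment satisfies $J(z,t_1)=h^{-1/4}$, with $t_1$ of either sign, then by Lemma \ref{L31}(a)
\begin{equation}\label{rank1}
d\Phi^{t_1}(z)=h^{-1/4}\big(e\otimes\ell+O(h^{c/4})\big)
\end{equation}
for a unit vector $e$ and a unit covector $\ell$. With this constant $c$, which we may take below $1$, put $r'=h^{1/2-c/10}$.

\begin{lemma}\label{L33}
There are $\nu,C>0$ such that, for small $h$ and all $z,\ell$ as in \eqref{rank1}, the set
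\[
X=\{\ell(z'-z):\ z'\in\Omega,\ |z'-z|\le r'\}
\]
is $\nu$-porous on all scales $\varrho\ge Cr$.
\end{lemma}

\begin{proof}
We take $t_1>0$, the other case being symmetric. If the lemma fails, then along a sequence $h\to0$ there are intervals of length $\varrho$, with $\varrho/r\to\infty$, in which $X$ is $o(\varrho)$-dense. Necessarily $\varrho\le3r'$. Choose $z'\in\Omega$, $|z'-z|\le r'$, with $\ell(z'-z)$ within $o(\varrho)$ of the midpoint of the interval. By \eqref{rank1}, Lemma \ref{L31}(b) and Taylor's formula,
\begin{equation}\label{taylor}
d\Phi^{t_1}(z')=h^{-1/4}\big(e\otimes\ell+o(1)\big),\qquad
\Phi^{t_1}z''-\Phi^{t_1}z'=h^{-1/4}\big(\ell(z''-z')e+o(r)\big)
\end{equation}
for $|z''-z|\le r'$. Since $z'\in\Omega$, there is a segment with $J(\Phi^{t_1}z',t_2)=h^{1/4}/\varrho$, and $t_2\to\infty$. For $|s|$ less than a small constant put
\[
\Gamma_h(s)=\Phi^{t_2}\big(\Phi^{t_1}z'+s\varrho h^{-1/4}e\big).
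\]
These curves are bounded in $C^2$, by Lemma \ref{L31}(b). By Lemma \ref{L31}(a) and the first formula in \eqref{taylor}, $|\Gamma_h'(0)|$ is bounded below, and $|d\Phi^{-t}\Gamma_h'(0)|\le Ce^{-\lambda_0t}$ for $0\le t\le t_2$. So a subsequence converges in $C^1$ to a curve $\Gamma$ such that $\Gamma'(0)$ is not zero and not parallel to $H_p$.

For each $s$ there are points $z''\in\Omega$ with $|z''-z|\le r'$ and $\ell(z''-z')=s\varrho+o(\varrho)$. By \eqref{taylor} and Lemma \ref{L31}(b), $\Phi^{t_1+t_2}z''\to\Gamma(s)$, and $J(z'',t)\le C/\varrho=o(1/r)$ for $0\le t\le t_1+t_2$. But $J(z'',\cdot)$ reaches $1/r$ before the orbit leaves $\Sigma_{2R}$. Hence the orbit of $\Phi^{t_1+t_2}z''$ stays in $\Sigma_{2R}$ for times tending to infinity in both directions, and $\Gamma(s)\in K$. Thus $K$ contains an arc transversal to the flow. This contradicts Condition \ref{C1}(ii).
\end{proof}

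\begin{lemma}\label{L34}
Let $\varepsilon$ be small and $t=7\varepsilon L/\lambda_0$. If $\psi\in\mathcal S$ is supported in $\Omega$ and $v=\Op(\psi)u$, then $\|v\|^2\preceq4t^2h^{-2}\|Pv\|^2$.
\end{lemma}

\begin{proof}
Let $\Omega'$ be the $r$-neighborhood of $\Omega$ in $\R^{2d}$. We claim that
\begin{equation}\label{decay}
\|1_{\Omega'}\mathsf BU(t)\mathsf B^*1_{\Omega'}\|\to0,\qquad h\to0.
\end{equation}
Since $\mathsf Bv=O(h^\infty)\cN$ outside $\Omega'$, the claim gives $|(U(t)v,v)|\preceq o(1)\|v\|^2$. The lemma then follows from $\|v-U(t)v\|\le th^{-1}\|Pv\|$.

\emph{Localization.} We may assume that $\Lambda_0$ is a Lipschitz constant of $H_p$ near $\Sigma$. Put $Y=e^{\Lambda_0t}=h^{-C\varepsilon}$. For small $\varepsilon$, the state $U(t)e_z$ is, up to any power of $h$, a polynomial times a Gaussian centered at $\Phi^tz$ of phase space width $O(h^{1/2}Y)$. This is the expansion of \cite{CR}; the subprincipal symbol of $P$ only makes its coefficients matrices. So the kernel of $\mathsf BU(t)\mathsf B^*$ is $O(h^\infty)$ at $(z',z)$ when $|z'-\Phi^tz|\ge rY$.

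Divide $\Omega'$ into cells $\Omega_j$ by a grid of side $rY^3$. Let $\Omega_j'$ be the part of $\Omega'$ within $rY$ of $\Phi^t\Omega_j$. The set $\Phi^{-t}\Omega_j'$ lies within $rY^2$ of $\Omega_j$, so the $\Omega'_j$ have bounded overlap. It is therefore enough to prove that
\[
\|1_{\Omega_j'}\mathsf BU(t)\mathsf B^*1_{\Omega_j}\|\to0\quad\text{uniformly in }j.
\]

\emph{Linearization.} Fix $z\in\Omega$ within $r$ of $\Omega_j$. Then $\Omega_j$ lies within $CrY^3$ of $z$, and $\Omega'_j$ lies within $CrY^4=o(r')$ of $\Phi^tz$. Let $U_z(t)$ be the propagator obtained by replacing, at time $s$, the symbol $p$ by its quadratic Taylor polynomial at $\Phi^sz$, and the subprincipal symbol by its value there. It is a product of phase space translations, a metaplectic operator for $d\Phi^t(z)$, and a constant unitary matrix. For $z'\in\Omega_j$, Duhamel's formula gives
\[
\|(U(t)-U_z(t))e_{z'}\|\le Ct\,(rY^4)^3/h.
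\]
Since $\Omega_j$ has volume at most $h^{d-C\varepsilon}$, the Hilbert--Schmidt norm of $(U(t)-U_z(t))\mathsf B^*1_{\Omega_j}$ is $O(h^{1/2-C\varepsilon})$. So we may replace $U$ by $U_z$.

\emph{Uncertainty.} Let $\ell_-$ be the covector in \eqref{rank1} for the backward segment from $z$, and $\ell_+$ the one for the forward segment from $\Phi^tz$. The latter segment exists because $1/(rY)>h^{-1/4}$. Put $x_-=\ell_-(\cdot-z)$ and $x_+=\ell_+(\cdot-\Phi^tz)$. Let $X_\pm$ be the $2r$-neighborhoods of the corresponding sets of Lemma \ref{L33}. They are $\frac\nu2$-porous on all scales above $C_2r$, for some $C_2$.

In the state $e_{z'}$ the Weyl operator $x_\pm^w$ has a Gaussian distribution with mean $x_\pm(z')$ and variance $h/2$. Up to $O(h^\infty)$, we can thus insert $1_{X_+}(x_+^w)$ to the left of $U_z(t)$ and $1_{X_-}(x_-^w)$ to its right. Also $U_z(t)^*x_+^wU_z(t)=y^w$ exactly, where $y=\ell_+\circ d\Phi^t(z)(\cdot-z)$. We have to estimate
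\begin{equation}\label{two}
\|1_{X_+}(y^w)\,1_{X_-}(x_-^w)\|.
\end{equation}

The Poisson bracket $\{y,x_-\}$ is the constant $\pm\ell_+(d\Phi^t(z)e_-)$, where $e_-$ is the Hamilton vector of $\ell_-$. The inverse of a symplectic matrix is its transpose conjugated by the standard complex structure. So, by \eqref{rank1}, the differential of the flow along the backward segment, run forward to $z$, has the form $h^{-1/4}(e_-\otimes\ell'+o(1))$ with $|\ell'|=1$. We compose it with $d\Phi^t(z)$ and with the differential along the forward segment. Lemma \ref{L31}(a) gives
\[
c\,h^{-1/2}J(z,t)\le h^{-1/2}\big(|\ell_+(d\Phi^t(z)e_-)|+o(1)J(z,t)\big).
\]
Therefore $h_1:=h|\{y,x_-\}|\ge chJ(z,t)\ge ch^{1-7\varepsilon}$.

The pair $(y^w,x_-^w)$ is unitarily equivalent to $(x_1,\pm ih_1\partial_{x_1})$. Divide both operators by $h_1/(C_2r)$. The Planck constant becomes $\hbar=C_2^2r^2/h_1\le Ch^\varepsilon$, and both sets become porous on all scales above $\hbar$. By \eqref{FUP}, the norm \eqref{two} is $O(h^{b_0\varepsilon})$. This proves \eqref{decay}.
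\end{proof}

\section{Time delay.}

\subsection{The upper bound.}

We first bound the number of solutions that a symbol can detect.

\begin{lemma}\label{L41}
Let $b\in\mathcal S$ be supported in $\Sigma_{4R}$, and let $v_b$ be the volume of the $h^\rho$-neighborhood in $\Sigma$ of $\bigcup_{|s|\le1}\Phi^s(\supp b)$. Then $\av b_{\Pi f}\simeq0$ for all $f$ in a subspace of codimension at most $Ch^{1-d-2\varepsilon}v_b$.
\end{lemma}

\begin{proof}
By a fixed partition of unity we may assume that $b$ is supported in a small flow box, with coordinates $(y,s)$ in which $H_p=\partial_s$. Take $\kappa\in C_0^\infty(\R)$ with integral $1$ and put
\[
b_1(y,s)=h^{-\rho}\kappa(h^{-\rho}s)\int b(y,s')\,ds'.
\]
Then $b-b_1=H_pb_2$ with $b_2\in\mathcal S$, so $\av b\simeq\av{b_1}$ by \eqref{calc}. The symbol of $\Op(b_1)$ is a sum of at most $Ch^{-(2d-2)\rho}v_b$ symbols in $h^{-\rho}L^CS_\rho$, each supported in a ball of radius $Ch^\rho$. Consider the harmonic oscillator centered at such a ball. The corresponding piece of $\Op(b_1)$ is $O(h^\infty)$ on the orthogonal complement of the first $C(h^{2\rho-1})^d$ eigenfunctions. Hence $\Op(b_1)$ is, up to $O(h^\infty)$, an operator of rank at most $Ch^{-(2d-2)\rho-2d\varepsilon}v_b=Ch^{1-d-2\varepsilon}v_b$.
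\end{proof}

Fix $\tau>0$ and $s\ge0$, and put $t=\tau L$. Let $\vartheta$ increase from $0$ to $1$ on $[-1,0]$. Then
\[
\eta\sigma\le t\eta+CLb,\qquad b=\eta\,\vartheta(\sigma-t)\in\mathcal S.
\]
By \eqref{symb} and $|H_p\sigma|\le C$, we have $\sigma\ge t-C$ on the set that defines $v_b$. Theorem \ref{T3}, Lemma \ref{L41} and the min-max principle give
\begin{equation}\label{up1}
N_h\big((\tau+2C_0\varepsilon)L\big)\le Ch^{1-d-2\varepsilon}\vol\{z\in\Sigma_{5R}:\ \sigma(z)\ge t-C\}.
\end{equation}

We use a standard consequence of shadowing and the volume lemma \cite[Section 4]{BR}; see also \cite{Young}. There is a neighborhood $\mathcal U$ of $K$ in $\Sigma$ such that
\begin{equation}\label{press}
\int_{\mathcal U_t}\exp\Big(-s\int_0^t\phi\circ\Phi^{t'}dt'\Big)\,d\vol\le Ce^{t(\Pr(-\phi_u-s\phi)+\varepsilon)}.
\end{equation}
Here $\mathcal U_t$ is the set of points that stay in $\mathcal U$ during $[0,t]$, and $\Pr$ is the topological pressure on $K$. As $\phi\ge\phi_1$ on $K$, the variational principle gives $\Pr(-\phi_u-s\phi)\le\cP(s)$.

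Suppose that $\sigma(z)\ge t-C$. Within a time $CL$ of $z$, the orbit of $z$ contains a segment in $\Sigma_{2R}$ of duration at least $t-C$ on which $\int\phi\le2\rho L+2\le L$. Apart from a bounded time at each end, this segment lies in $\mathcal U$. So the set in \eqref{up1} is covered by $O(L)$ time translates of $\mathcal U_{t-C'}\cap\{\int_0^{t-C'}\phi\le L\}$. By \eqref{press} and Chebyshev's inequality, its volume is at most $CLe^{sL+t(\cP(s)+\varepsilon)}$. Since $\varepsilon$ is arbitrary, we have proved that
\begin{equation}\label{upper}
N_h(\tau L)\le h^{-(d-1+s+\tau\cP(s))-o(1)}\qquad\text{for all }\tau>0,\ s\ge0.
\end{equation}

\subsection{The lower bound.}

Let $\mu$ be an ergodic measure on $K$ with $\tau\lambda(\mu)<1$. We prove that
\begin{equation}\label{lower}
N_h(\tau L)\ge h^{-(d-1-\tau(\Lambda(\mu)-\ent(\mu)))+o(1)}.
\end{equation}
Again $t=\tau L$, and $\varepsilon$ is small.

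\emph{Step 1: many long orbits.} By Birkhoff's theorem and Katok's entropy formula \cite{Katok}, for small $\delta$ and large $t$ there are $e^{t(\ent(\mu)-\varepsilon)}$ points $y\in K$ that are $(t,5\delta)$-separated and satisfy
\[
\int_0^t\phi_1(\Phi^sy)\,ds\le t(\lambda(\mu)+\varepsilon),\qquad \int_0^t\phi_u(\Phi^sy)\,ds\le t(\Lambda(\mu)+\varepsilon).
\]
By Condition \ref{C1}(ii) and compactness, the local stable manifold of size $\delta$ of each $y$ contains a point $y'$ whose distance to $K$ is bounded below. Such points escape in the past. By compactness again, there is $\delta'<\delta$ such that all points within $\delta'$ of them leave $\Sigma_{3R}$ in a bounded backward time.

Consider the sets of points that stay $\delta'$-close to the orbit of $y'$ during $[0,t]$. They are disjoint for different $y$. By the volume lemmas \cite[Lemmas 4.2 and 4.3]{BR}, each has volume at least $ce^{-t(\Lambda(\mu)+\varepsilon)}$. Every orbit through one of these sets comes from infinity, and after a bounded time in $\Sigma_{3R}$ it spends the time $t$ in $\Sigma_R$. If $\delta$ is small, then at the end of that time
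\[
\Theta_-\le(\tau\lambda(\mu)+C\varepsilon)L\le2\rho L-2.
\]

On each such orbit let $z$ be the first point at which either $\Theta_-=\rho L-2$ or the orbit leaves $\Sigma_{2R}$. By the last inequality, $\sigma(z)\ge t$. Let $s_1>0$ be the first time at which either $\Theta_-(\Phi^{s_1}z)=\rho L+1$ or $|x|=4R+1$. It is bounded. By \eqref{symb}, the arc $\{\Phi^sz:-1\le s\le s_1+1\}$ has the following properties.
\begin{itemize}
\item[(A)] Within a distance $ch^\rho$ of the arc, $\sigma\ge t-C$. Within that distance of the part $s\le0$ we have $\zeta=\beta=1$, and within that distance of the part $s\ge s_1$ we have $\zeta=0$.
\item[(B)] Given $s_0>0$, two points of the arc whose times differ by at least $s_0$ are at least $ch^\rho$ apart.
\end{itemize}
To see (B), note that if the piece between the two points meets $\Sigma_R$, then their clocks $\Theta_-$ differ by a fixed amount. Otherwise the piece is straight.

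The parts $-1\le s\le0$ of these arcs fill a volume at least $ce^{-t(\Lambda(\mu)-\ent(\mu)+2\varepsilon)}$. Indeed, the flow preserves volume, and each orbit spends a bounded time in the sets we started from. Choose a maximal family of arcs at mutual distances at least $h^\rho$, with base points $z_1,\dots,z_N$. Every other arc lies in a tube of radius $Ch^\rho$ and bounded length around the orbit of some $z_j$. Hence
\begin{equation}\label{count}
N\ge c\,h^{-(2d-2)\rho}e^{-t(\Lambda(\mu)-\ent(\mu)+2\varepsilon)}.
\end{equation}

\emph{Step 2: short beams.} Let $\kappa_j$ rise from $0$ to $1$ on $[-1,0]$, equal $1$ on $[0,s_1]$, and fall to $0$ on $[s_1,s_1+1]$, where $s_1=s_1(z_j)$. We multiply $e_{z_j}$ by a fixed unit vector of $\mathbb C^n$ and put
\[
u_j=h^{-1/4}\int\kappa_j(s)U(s)e_{z_j}\,ds,\qquad F_j^\pm=\mp h^{-1/4}\int_{\pm s>0}\kappa_j'(s)U(s)e_{z_j}\,ds.
\]
Then $\frac ihPu_j=F_j^--F_j^+$. Up to $O(h^\infty)$, these functions are microlocalized within $h^{(1-\varepsilon)/2}=o(h^\rho)$ of the corresponding parts of the arc. After a change of size $O(h^\infty)$ that preserves the equation, they are supported in $B_{5R}$.

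For $z\in\Sigma$ and small $s$, the function $(U(s)e_z,e_z)$ decays rapidly in $s/h^{1/2}$. Also, $(U(h^{1/2}s)e_z,e_z)\to e^{-|H_p(z)|^2s^2/4}$ for fixed $s$. By (B) there are no other overlaps along the arc. It follows that $\|u_j\|+\|F_j^\pm\|\le C$ and
\[
2\re(u_j,F_j^-)=\frac{2\sqrt\pi}{|H_p(z_j)|}\int_{-1}^02\kappa_j\kappa_j'\,ds+o(1)\ge c.
\]
Functions with different $j$ are orthogonal up to $O(h^\infty)$. For a unit vector $(a_j)\in\mathbb C^N$ put $u_0=\sum a_ju_j$ and $F^\pm=\sum a_jF^\pm_j$. Then $u_0$ is bounded and $F^\pm$ is $\pm$admissible. Applying \eqref{calc} to $u_0$ and $\zeta$, and using \eqref{cut} and (A), we find
\begin{equation}\label{beam}
\av\eta_{u_0}=2\re(u_0,F^-)+o(1)\ge c,\qquad \av{\eta\sigma}_{u_0}\ge(t-C)\av\eta_{u_0}-o(1).
\end{equation}

\emph{Step 3: exact solutions.} Put $u_\pm=G_\pm F^\pm$ and $f=\Pi^*F^-$. Since $u_0$ has compact support, $u_0=G_+(F^--F^+)$. By \eqref{rep},
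\[
G_+F^-=u_0+u_+,\qquad \Pi f=u_0+u_+-u_-.
\]
By Theorem \ref{T3}, $\cN=O(L)$ for $u_\pm$. Apply \eqref{calc} and \eqref{cut} to $u_+$ with $\zeta$, and to $u_-$ with $\beta-\zeta$. The source terms are negligible by (A), and the fluxes $q_\mp$ by Lemma \ref{L22}. Hence $\av\eta_{u_\pm}=O(h^\varepsilon L^C)$, and the same holds for $\av{\eta\sigma}_{u_\pm}$. Both forms are non-negative up to such errors. By the Cauchy--Schwarz inequality, adding $u_\pm$ to $u_0$ changes them by $o(1)$.

Applying \eqref{calc} to $G_+F^-$ and $\zeta$, we therefore get
\[
\|f\|^2=2\re(G_+F^-,F^-)=\av\eta_{u_0+u_+}+o(1)=\av\eta_{u_0}+o(1).
\]
All these errors are $O(h^{\varepsilon/2}L^C)$, uniformly in $(a_j)$. By \eqref{beam}, the linear map $(a_j)\mapsto f$ is injective. On its range, \eqref{main} and \eqref{beam} give
\[
(Tf,f)\ge\av{\eta\sigma}_{u_0}-C\|f\|^2\ge(t-C')\|f\|^2.
\]
Thus $N_h(t-C'-1)\ge N$. We apply this with $\tau+\varepsilon$ in place of $\tau$, use \eqref{count}, and let $\varepsilon\to0$. This proves \eqref{lower}.

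\subsection{Proof of Theorem \ref{T1}.}

The upper bound is \eqref{upper}, minimized over $s$.

The set $K$ is locally maximal, transitive and hyperbolic. So the H\"older function $-\phi_u-s\phi_1$ has a unique equilibrium measure $\mu_s$, which is ergodic \cite{BR}. Consequently $\cP$ is convex and $C^1$, with $\cP'(s)=-\lambda(\mu_s)$. By \eqref{defD}, $\cP(s)/s\to-\lambda_{\min}$, so $\lambda(\mu_s)$ decreases to $\lambda_{\min}$ as $s\to\infty$.

Let $\tau\lambda_{\min}<1$ and $s_0=\inf\{s\ge0:\tau\lambda(\mu_s)<1\}$. Then either $s_0=0$ or $\tau\lambda(\mu_{s_0})=1$. For $s>s_0$ we may use $\mu_s$ in \eqref{lower}. The resulting exponent is
\[
d-1+\tau\cP(s)+s\tau\lambda(\mu_s).
\]
As $s\downarrow s_0$ it tends to $d-1+\tau\cP(s_0)+s_0\ge D(\tau)$. This gives the lower bound. Finally $\Lambda(\mu)\le(d-1)\lambda(\mu)$, so the exponent in \eqref{lower} is positive, and hence $D(\tau)>0$. \qed

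\subsection{Proof of Theorem \ref{T2}.}

Since $\eta\sigma\ge0$, Theorem \ref{T3} and \eqref{calc} give $T\ge-C$. If $\tau<1/\lambda_{\min}$, then $N_h(\tau L)\ge1$ for small $h$, by Theorem \ref{T1}. If $\tau>1/\lambda_{\min}$, then $s+\tau\cP(s)\to-\infty$ as $s\to\infty$. So \eqref{upper}, with $s$ large, shows that $N_h(\tau L)=0$ for small $h$. \qed

\end{document}
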